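\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wide}{\vartriangleleft}

\begin{document}

\title[A short proof of the escaping dichotomy]{A short proof of the escaping dichotomy for spacetimes without observer horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Garc\'ia-Heveling and Zeghib. On a causal spacetime without observer horizons, a time-orientation preserving conformal transformation either keeps every compact set bounded, or has a power that moves every point into its chronological future. In the second case it acts freely, properly and cocompactly. The argument follows the orbit of a single point and needs no splitting of the spacetime. Its only input beyond elementary causality theory is the limit curve lemma.
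\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conformal transformation of a spacetime $(M,g)$ that respects the time orientation is an automorphism of the chronological order $\ll$. Global assumptions on this order therefore restrict the dynamics of the group $\Conf^\uparrow(M,g)$ of all such transformations. One such assumption is the absence of observer horizons: every inextendible causal curve can exchange signals with every event. Garc\'ia-Heveling and Zeghib discovered that it forces all orbits of a given transformation to behave alike. The following is the short form of their result. The full form is Theorem~\ref{thm:main} below.

\begin{theorem}[{\cite[Thm.~1.1]{GZconf}}] \label{thm:intro}
Suppose that $(M,g)$ is causal and has no observer horizons. Each $\phi \in \Conf^\uparrow(M,g)$ is of exactly one of the following types:
\begin{enumerate}
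 \item[(i$^+$)] $\lim_{k \to \infty} \tau(\phi^k(p)) = +\infty$ for all $p \in M$ and all Cauchy time functions $\tau$.
 \item[(i$^-$)] $\lim_{k \to \infty} \tau(\phi^k(p)) = -\infty$ for all $p \in M$ and all Cauchy time functions $\tau$.
 \item[(ii)] The set $\{\phi^k(p) \mid k \in \N\}$ is relatively compact for all $p \in M$.
\end{enumerate}
Transformations of the first two types act freely, properly and cocompactly.
\end{theorem}

The only earlier proof known to us is the original one. It starts from results of \cite{GZisom}, by which $M$ is globally hyperbolic with compact Cauchy surfaces, and sufficiently distant levels of a Cauchy temporal function are totally timelike connected. In a Geroch--Bernal--S\'anchez splitting \cite{Ger,BeSa05}, it then writes the iterates of a Cauchy surface under a power of $\phi$ as graphs, studies their limit, and builds a fundamental domain. A separate lemma carries properness from the power back to $\phi$.

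We replace the Cauchy surfaces by a relation between points:
\begin{equation*}
 a \wide b \quad :\Longleftrightarrow \quad M = I^+(a) \cup I^-(b).
\end{equation*}
It is conformally invariant by its very definition, and we need only two facts about it. Every point has a $\wide$-successor (Lemma~\ref{lem:exist}), and the diamonds $I^+(p_{k-1}) \cap I^-(p_{k+1})$ along a bi-infinite $\wide$-chain $(p_k)$ cover $M$ (Lemma~\ref{lem:chain}). By the first fact, unbounded dynamics yields $p \wide \phi^N(p)$ for some $p$ and $N$. By the second, every $q \in M$ then satisfies
\begin{equation*}
 q \ll p_{k+1} = \phi^{2N}(p_{k-1}) \ll \phi^{2N}(q)
\end{equation*}
for some $k$, where $p_k = \phi^{kN}(p)$. We prove both facts directly from the hypotheses, using no result of \cite{GZconf} or \cite{GZisom}.

Several ideas are borrowed. From \cite{GZconf} we keep the plan of passing to a power that makes one large step, and of excluding a bounded chain of such steps by finding two points that precede each other. The relation $\wide$ is a pointwise substitute for the total timelike connectedness used there. It is also close to the quasi-total orders of Ben Simon and Hartnick, who iterate one large step to characterize bounded orbits on posets with a suitable filtration \cite[Sec.~2.3]{BSH}, in the tradition of Poincar\'e's translation number. Finally, the compactness statements of Lemma~\ref{lem:compact} are known in substance; see \cite[Thm.~8]{MinCMP}, \cite[Sec.~2.3]{GZisom} and the survey \cite{Gal}.

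\section{Preliminaries}

\subsection{Lorentzian geometry}

A spacetime is a connected, time-oriented Lorentzian manifold of dimension at least $2$. Causal curves are future-directed and locally Lipschitz. We use freely that the sets $I^\pm(p)$ are open and non-empty, and that each of $p \ll q \leq r$ and $p \leq q \ll r$ implies $p \ll r$. A \emph{diamond} is a set $I(a,b) := I^+(a) \cap I^-(b)$. For subsets, $A \ll B$ means that $a \ll b$ for all $a \in A$ and $b \in B$.

\begin{definition}
A spacetime is \emph{causal} if it has no closed causal curve. It has \emph{no observer horizons (NOH)} if every inextendible causal curve meets both $I^+(p)$ and $I^-(p)$, for every point $p$.\footnote{It makes no difference to ask this only of piecewise smooth curves. A future-inextendible causal curve passes through a non-convergent increasing sequence of points. Joining these by piecewise smooth causal arcs gives a future-inextendible curve whose past lies in that of the original. The same works towards the past.}
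\end{definition}

Throughout, $(M,g)$ is causal and satisfies the NOH. In particular, $\leq$ is antisymmetric and $p \ll p$ never holds. Both hypotheses survive a reversal of the time orientation, so every statement below has a time dual.

The following standard form of the Arzel\`a--Ascoli theorem holds in any spacetime.

\begin{theorem}[{Limit curve lemma, \cite[Lem.~14.2]{BEE}, \cite[Thm.~3.1]{MinLim}}] \label{thm:limit}
Let $\gamma_n \colon \R \to M$ be inextendible causal curves, parametrized by arc length for a complete Riemannian metric, with $\gamma_n(0) = a$ for all $n$. Then a subsequence converges uniformly on compact sets to an inextendible causal curve $\gamma \colon \R \to M$.
\end{theorem}

\begin{lemma} \label{lem:compact}
For all $a,b \in M$, the set $J^+(a) \setminus I^+(b)$ is compact. Consequently, the sets $J^\pm(a)$ are closed and $J^+(a) \cap J^-(b)$ is compact, so diamonds are relatively compact.
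\end{lemma}

\begin{proof}
Given points $x_n \in J^+(a) \setminus I^+(b)$, choose curves $\gamma_n$ as in Theorem~\ref{thm:limit} with $\gamma_n(t_n) = x_n$ and $t_n \geq 0$, and pass to a subsequence converging to $\gamma$. By the NOH, $b \ll \gamma(T)$ for some $T$. For large $n$ we get $b \ll \gamma_n(T)$, and hence $t_n < T$. Along a further subsequence, $t_n \to t \geq 0$ and $x_n \to \gamma(t)$. This limit lies in $J^+(a)$, and outside the open set $I^+(b)$. This proves compactness.

The open sets $I^-(b)$, $b \in M$, cover $M$. On $I^-(b)$, the set $J^+(a)$ agrees with the closed set $J^+(a) \setminus I^+(b)$. So $J^+(a)$ is closed, and dually so is $J^-(a)$. Finally, $J^+(a) \cap J^-(b)$ is a closed subset of $J^+(a) \setminus I^+(b)$.
\end{proof}

\subsection{Wide diamonds}

\begin{definition}
We write $a \wide b$, and call the diamond $I(a,b)$ \emph{wide}, if every $x \in M$ satisfies $a \ll x$ or $x \ll b$.
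\end{definition}

For example, in the Einstein static universe $\R \times \mathbb{S}^n$ we have $(0,y) \wide (t,y)$ exactly when $t > 2\pi$. In general, taking $x = a$ shows that $a \wide b$ implies $a \ll b$. It is also clear that $a \wide b \ll c$ implies $a \wide c$, and that reversing time reverses $\wide$.

\begin{lemma} \label{lem:exist}
For every compact $K \subset M$ there is a point $p$ with $K \ll p$. For every point $p$ there is a point $b$ with $p \wide b$.
\end{lemma}

\begin{proof}
Along an inextendible timelike curve $\gamma$, the open sets $I^-(\gamma(t))$ increase, and by the NOH they cover $M$. One of them contains $K$.

By Lemma~\ref{lem:compact}, $\partial I^+(p)$ is a closed subset of the compact set $J^+(p) \setminus I^+(p)$. So we can choose $b$ with $\partial I^+(p) \ll b$. If $x \notin I^+(p)$, then an inextendible timelike curve through $x$ later enters $I^+(p)$, by the NOH. It meets $\partial I^+(p)$ at a point $y \geq x$, and so $x \ll b$.
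\end{proof}

\begin{lemma} \label{lem:chain}
Suppose that $p_k \wide p_{k+1}$ for all $k \in \Z$. Then every compact set lies in some $I(p_{-m},p_m)$, and every point lies in some $I(p_{k-1},p_{k+1})$.
\end{lemma}

\begin{proof}
Let $P := \bigcup_k I^-(p_k)$, an increasing union of non-empty open sets. If $z \notin P$, then $p_k \wide p_{k+1}$ forces $p_k \ll z$ for all $k$. As $J^-(z)$ is closed, it follows that $\overline{P} \subset J^-(z)$. Any two points of $\partial P = \overline{P} \setminus P$ thus causally precede each other, so $\partial P$ has at most one point. Since $\dim M \geq 2$, the set $M \setminus \partial P$ is connected, and $P$ is open and closed in it. Hence $P$ is dense. For every $x \in M$, the open set $I^+(x)$ then meets $P$, which gives $x \in P$. So $P = M$, and dually $\bigcup_k I^+(p_k) = M$. The first claim follows.

In particular, for $q \in M$ there is a least $k$ with $q \ll p_{k+1}$. Then $q \notin I^-(p_k)$, so $p_{k-1} \ll q$.
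\end{proof}

\subsection{Group actions}

Every $\phi \in \Conf^\uparrow(M,g)$ permutes the future-directed timelike curves, so it preserves $\ll$ and $\wide$. The action of $\phi$ is that of $\Z$ by the powers $\phi^j$. It is \emph{free} if $\phi$ has no periodic point, \emph{proper} if each compact $K$ meets $\phi^j(K)$ for only finitely many $j$, and \emph{cocompact} if the orbit space is compact.

\section{Escaping and non-escaping transformations}

We now prove the full form of the theorem. It is \cite[Thm.~3.1]{GZconf}, with the addition of \eqref{eq:escape}.

\begin{theorem} \label{thm:main}
On a causal spacetime $(M,g)$ with the NOH, each $\phi \in \Conf^\uparrow(M,g)$ has exactly one of the following two properties:
\begin{enumerate}
 \item[(i)] The union $\bigcup_{j \in \Z} \phi^j(K)$ is relatively compact whenever $K \subset M$ is compact.
 \item[(ii)] There is $J \in \Z$ such that $q \ll \phi^J(q)$ for all $q \in M$.
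\end{enumerate}
In case (ii), the sign of $J$ is determined by $\phi$, and $\phi$ acts freely, properly and cocompactly. If $J > 0$, then moreover every compact $K \subset M$ satisfies
\begin{equation} \label{eq:escape}
 K \ll \phi^j(K) \quad \text{for all sufficiently large } j.
\end{equation}
\end{theorem}

Following \cite{GZconf}, $\phi$ is \emph{non-escaping} in case (i) and \emph{escaping} in case (ii). It is \emph{future-escaping} if $J > 0$.

\begin{proof}
\textbf{Step 1.} \textit{If (i) fails, then $p \wide \phi^N(p)$ for some $p \in M$ and $N \in \Z$.}

Suppose that $K$ is compact and $O := \bigcup_j \phi^j(K)$ is not relatively compact. Then $O$ lies in no diamond. So either no set $I^-(c)$ contains $O$, or no set $I^+(c)$ does. In the first case, use Lemma~\ref{lem:exist} to choose
\begin{equation*}
 K \ll p \wide b \wide c.
\end{equation*}
Since $O \not\subset I^-(c)$ and $\phi^j(K) \ll \phi^j(p)$ for all $j$, some $\phi^N(p)$ lies outside $I^-(c)$. Then $b \ll \phi^N(p)$, and therefore $p \wide \phi^N(p)$. In the second case, the dual argument gives $\phi^N(p) \wide p$, that is, $p \wide \phi^{-N}(p)$.

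\smallskip
\textbf{Step 2.} \textit{If $p \wide \phi^N(p)$, then (ii) holds with $J = 2N$, the action is free, proper and cocompact, and \eqref{eq:escape} holds if $N > 0$.}

Lemma~\ref{lem:chain} applies to $p_k := \phi^{kN}(p)$. Each $q \in M$ lies in some $I(p_{k-1},p_{k+1})$, so
\begin{equation*}
 q \ll p_{k+1} = \phi^{2N}(p_{k-1}) \ll \phi^{2N}(q).
\end{equation*}
These diamonds are translates of the relatively compact set $I(p_{-1},p_1)$, so the action is cocompact.

We have $N \neq 0$, and after possibly inverting $\phi$ we may assume $N > 0$. Given a compact set $K$, choose $m$ such that $\phi^r(K) \subset I(p_{-m},p_m)$ for $0 \leq r < N$. For $j = kN + r$ with $k \geq 2m$ and $0 \leq r < N$,
\begin{equation*}
 K \ll p_m \leq p_{k-m} \ll \phi^j(K).
\end{equation*}
This is \eqref{eq:escape}. It shows that $K \cap \phi^j(K) = \emptyset$ for $\vert j \vert \geq 2mN$, so the action is proper. Taking $K$ to be a point shows that it is free.

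\smallskip
\textbf{Step 3.} \textit{If (ii) holds, then (i) fails and the sign of $J$ is unique.}

Fix $p \in M$ and consider the open invariant set $P := \bigcup_j I^-(\phi^j(p))$, as in \cite[Prop.~5.7]{GZconf}. If $z \in \overline{P}$, then $z \ll \phi^J(z) \in \overline{P}$, so $I^+(z)$ meets $P$ and $z \in P$. By connectedness, $P = M$. If the orbit of $p$ were relatively compact, it would lie in some $I^-(c)$ by Lemma~\ref{lem:exist}, giving the contradiction $c \in P \subset I^-(c)$.

Clearly $J \neq 0$, and (ii) passes from $J$ to its positive multiples. If it held for exponents of both signs, it would hold for some $L$ and $-L$, giving $q \ll \phi^L(q) \ll q$.

\smallskip
By Steps 1 and 2, one of (i) and (ii) holds, and by Step 3 only one does. In case (ii), Steps 1 and 2 therefore apply, with $N$ of the same sign as $J$.
\end{proof}

A Cauchy time function is a continuous $\tau \colon M \to \R$ that increases strictly along causal curves and takes every real value on each inextendible one.

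\begin{proof}[Proof of Theorem~\ref{thm:intro}]
A non-escaping $\phi$ has relatively compact orbits. If $\phi$ is future-escaping, then \eqref{eq:escape} with $K = \{p,x\}$ gives $\tau(\phi^k(p)) > \tau(x)$ for large $k$. As $x$ is arbitrary and $\tau$ is onto, (i$^+$) holds. If $J < 0$, then \eqref{eq:escape} for $\phi^{-1}$ gives $\phi^k(K) \ll K$ for large $k$, and (i$^-$) follows in the same way.

The three types exclude each other as soon as one Cauchy time function exists. By Lemma~\ref{lem:compact}, $M$ is globally hyperbolic, that is, causal with compact sets $J^+(a) \cap J^-(b)$ (see \cite{BeSa07}). Every such spacetime has a Cauchy time function \cite{Ger}; this is needed only to ensure that (i$^\pm$) are not vacuous. Types (i$^\pm$) are thus exactly the escaping transformations, and Theorem~\ref{thm:main} gives the last assertion.
\end{proof}

We close with two by-products. The first is a one-point test for escaping, which recovers the openness statement in \cite[Prop.~3.2]{GZconf}. The second extends the dichotomy to arbitrary subgroups.

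\begin{proposition}
Let $(M,g)$ be a causal spacetime with the NOH.
\begin{enumerate}
 \item[(a)] Fix $p \wide b$. Then $\phi \in \Conf^\uparrow(M,g)$ is future-escaping if and only if $b \ll \phi^N(p)$ for some $N > 0$. In particular, being future-escaping is an open condition.
 \item[(b)] If a subgroup $G \subset \Conf^\uparrow(M,g)$ contains no escaping element, then $\bigcup_{\chi \in G} \chi(K)$ is relatively compact for every compact $K \subset M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The condition is sufficient by Step 2, and necessary by \eqref{eq:escape} with $K = \{p,b\}$.

(b) Step 1 applies verbatim with $G$ in place of the powers of $\phi$. If the union is not relatively compact, it gives $p \in M$ and $\chi \in G$ with $p \wide \chi(p)$. By Step 2, $\chi$ is escaping.
\end{proof}

\end{document}
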